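\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of the classification of simple attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zaitseva proved that a self-similar attractor which is a convex body in $\R^d$, or a plane polygon, is a parallelepiped. We derive both statements from one short argument, which applies to non-convex polyhedra in every dimension. Its main step shows, by looking at points just outside a corner of the attractor, that this corner is an orthant. The same lemmas give the known classification of attractors that are finite unions of polyhedra, on the line and in $\R^d$. The proofs use no earlier results on tilings.
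\end{abstract}

\section{Introduction}

Self-similar tiles serve as supports of multivariate Haar functions \cite{GrMad}. Most of them have fractal boundaries, and it is natural to ask which ones are polyhedra. Here an attractor is a compact set $G$ whose image under an expanding matrix is tiled by shifts of $G$.

The central result of Zaitseva \cite[Theorems 3 and 4]{Zai} is that polygonal attractors in the plane and convex attractors in $\R^d$ are parallelepipeds. Her proof analyses the sides of a polygon, and then treats convex bodies by induction on the dimension, with the help of a theorem of Voynov. The same paper classifies attractors made of finitely many segments and describes the matrices that generate parallelepipeds.

Two later works are closest to ours. Yang and Zhang \cite{YZ} proved that an attractor with a \emph{convex} polyhedral corner is affinely a union of unit cubes. Their Sections 2--7 show, by means of two-dimensional slices, that such a corner is an orthant. Protasov and Zaitseva \cite{PZ} classified all polyhedral attractors, which settled both conjectures of \cite{Zai}. They show that a suitable corner is an orthant by induction over its faces, using tilings induced on the faces and a ``lily lemma''. They then apply the theorem of \cite{YZ}, a theorem of Nathanson \cite{Nath}, and the one-dimensional classification.

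The theorems below are therefore known, and our contribution is the proof. The simplification comes from the following observation. Shifts of $G$ tile the cone $C$ of $G$ at a vertex of its convex hull. Let $a$ be the first nonzero shift along an edge of this cone. If a point $q$ near the apex lies outside $C$, while $q+a$ lies inside, then $q+a$ has to belong to $G$. This cannot happen for two such shifts $a,b$, since $G+a$ and $G+b$ would overlap around $q+a+b$. It follows at once that $C$ is an orthant. No convexity, slicing, or induction over faces or dimensions is needed.

Section \ref{defs} fixes the notation. Section \ref{main} contains the whole proof of the main theorem. The remaining classification theorems of \cite{Zai}, and their extension in \cite{PZ}, are obtained in Section \ref{line} (the line), Section \ref{general} (unions of polyhedra) and Section \ref{box} (matrices and shifts of parallelepipeds).

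\section{Main definitions}
\label{defs}

We say that $G+\Lambda$ is a \emph{tiling} of $X$ if the \emph{pieces} $G+\lambda$, $\lambda\in\Lambda$, have union $X$ and pairwise intersections of measure zero. We write $X=A\oplus B$ if $X=A+B$ and every point of $X$ has exactly one representation $a+b$. A matrix $M$ is \emph{expanding} if all its eigenvalues have modulus greater than one, so that $M^{-n}\to0$.

\begin{definition}
A compact set $G\subset\R^d$ with nonempty interior is an \emph{attractor} if $G+S$ is a tiling of $MG$ for some real expanding matrix $M$ and some finite set $S\subset\R^d$. It is a \emph{tile} if, in addition, $G$ has measure one, $M$ is integer, and $S$ is a complete set of representatives of $\Z^d/M\Z^d$.
\end{definition}

The nonempty interior is implicit in the classification theorems of \cite{Zai}: for a set in a hyperplane the condition on intersections is vacuous. Iterating the definition, we see that
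$$
G+S_n \ \text{ is a tiling of } M^nG, \qquad S_n=S+MS+\dots+M^{n-1}S .
$$

\begin{definition}
A \emph{polyhedral set} is a finite union of $d$-dimensional convex polytopes in $\R^d$.
\end{definition}

We denote the convex hull by $\co$, the nonnegative reals and integers by $\R_+$ and $\Z_+$, and the basis vectors by $e_1,\dots,e_d$. A \emph{facet} is a face of dimension $d-1$. Finally, $[N]=\{0,1,\dots,N-1\}$.

\section{The classification of polygonal and convex attractors}
\label{main}

\begin{theorem}\label{thmain}
Let $G\subset\R^d$ be an attractor which is either convex or a polyhedral set with connected interior. Then $G$ is a parallelepiped.
\end{theorem}

A plane polygon, convex or not, is a polyhedral set with connected interior. So this statement contains Theorems 3 and 4 of \cite{Zai}.

\subsection{Auxiliary results}

We first pass from the tiling of $MG$ to a tiling of a cone, as in \cite{YZ}. The device of making a vertex fixed by iteration is that of \cite{PZ}.

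\begin{lemma}\label{unfold}
Let $G$ be a polyhedral attractor. Place the origin at any vertex of $\co G$, and let $C$ be the cone that coincides with $G$ near the origin. Then $C$ has a tiling $G+\Lambda$, where $\Lambda$ is locally finite and $0\in\Lambda$. More precisely, after $M$ is replaced by a suitable power, $MC=C$ and $\Lambda=\bigcup_n S_n$.
\end{lemma}

\begin{proof}
A vertex of $\co(G+S)$ has only one representation $g+s$. Indeed, $g+s=g'+s'$ is the midpoint of $g+s'$ and $g'+s$, which at a vertex forces $s=s'$.

For each vertex $v$ of $\co G$ choose a linear functional whose minimum on $G$ is attained only at $v$, and whose minimum on $S$ is attained at a single point $s(v)$. Then $v+s(v)$ is a vertex of $\co(G+S)=M\co G$. By the uniqueness just noted, $v\mapsto M^{-1}(v+s(v))$ is injective, so it permutes the vertices of $\co G$. If $k$ is the order of this permutation, then $M^kv\in v+S_k$ for every vertex $v$. Replace $(M,S)$ by $(M^k,S_k)$ and move the origin to the given vertex $v$. The latter step replaces $S$ by $S+v-Mv$, so now $0\in S$.

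By uniqueness again, $G$ is the only piece of $MG$ containing $0$. Hence $G$ and $MG$ coincide near $0$, that is, $MC=C$. For any $x$ and all large $n$ the point $M^{-n}x$ is near $0$, so $x\in C$ if and only if $x\in M^nG$. Since $0\in S$, the sets $S_n$ increase. Therefore the tilings $G+S_n$ of $M^nG$ together form a tiling of $C$. It is locally finite because $G$ is bounded and has positive measure.
\end{proof}

The next lemma is the main step. An overlap of two shifts along edges is also the contradiction reached in \cite{PZ}. The difference is that we find it using points outside the cone.

\begin{lemma}\label{corner}
In the setting of Lemma \ref{unfold} there is a basis in which $C=\R^d_+$ and
\begin{equation}\label{first}
e_i\in\Lambda,\qquad te_i\notin\Lambda \ \text{ for } 0<t<1 \qquad (i=1,\dots,d).
\end{equation}
\end{lemma}

\begin{proof}
Both $G$ and $\Lambda$ contain $0$, so both lie in $C$. The polyhedral cone $\co C$ is $d$-dimensional and contains no line. Hence it has $d$ linearly independent extreme rays $R_1,\dots,R_d$, and they lie in $C$. By extremality, $g+\lambda\in R_i$ with $g\in G$, $\lambda\in\Lambda$ implies $g,\lambda\in R_i$. Since $G$ is bounded, $R_i$ contains nonzero points of $\Lambda$. Let $a_i$ be the one nearest to $0$. Only the pieces $G$ and $G+a_i$ can contain $a_i$, so a neighbourhood of $a_i$ meets no other piece. If $q\notin C$, then $q+a_i\notin G+a_i$. Thus, for all $q$ sufficiently close to $0$,
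\begin{equation}\label{key}
q\notin C,\quad q+a_i\in C \qquad\Longrightarrow\qquad q+a_i\in G .
\end{equation}

The boundary $\partial C$ is a finite union of $(d-1)$-dimensional convex cones. Let $F$ be one of them, and suppose that its linear span $H$ contains neither $a_i$ nor $a_j$, where $i\ne j$. The hyperplanes $H+a_i$ and $H+a_j$ miss the origin, so they meet $\partial C$ in sets of dimension at most $d-2$. Hence there is a point $p\in F$, as close to $0$ as we wish, such that $p+a_i$ and $p+a_j$ are not on $\partial C$. Since $p\in G$, these two points lie in $C$, and therefore in $\intr C$.

Let $U$ be a small open ball about $p$ with $C$ removed. This set is open and nonempty. By \eqref{key}, both $U+a_i$ and $U+a_j$ lie in $G$. Then
$$
U+a_i+a_j\ \subset\ (G+a_j)\cap(G+a_i),
$$
which is impossible in a tiling.

Thus $H$ contains all but one of the vectors $a_i$. Take these vectors as the basis. Then $\partial C$ lies in the coordinate hyperplanes, so $C$ is a union of closed orthants. As $C$ contains none of the vectors $-a_i$, it is the positive orthant.
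\end{proof}

The last lemma is a version, for exact partitions, of the description of orthant tilings in \cite{YZ}. For $d=1$ it goes back to \cite{Bruijn, Odl}. The final step of its proof is close to the argument of \cite[Lemma 2]{PZ}.

\begin{lemma}\label{grid}
Let $T,\Lambda\subset\R^d_+$ and $T\oplus\Lambda=\R^d_+$, where $\Lambda$ is locally finite and satisfies \eqref{first}. Then $\Lambda\subset\Z^d_+$ and $T=Y+[0,1)^d$ for some $Y\subset\Z^d_+$.
\end{lemma}

\begin{proof}
Note that $0\in\Lambda$, and that $te_i\in T$ for $0\le t<1$ by \eqref{first}. For $x\in\R^d_+$ let $|x|$ be the sum of its coordinates. The integer part $\lfloor x\rfloor$ and the order $\le$ are taken coordinatewise. Let $r$ be the least value of $|\lambda|$ on $\Lambda\setminus\Z^d$, with $r=\infty$ if this set is empty. The indicator function $\chi$ of $T$ satisfies
$$
\chi(x)=1-\sum_{\mu\in\Lambda,\ 0\ne\mu\le x}\chi(x-\mu),\qquad x\in\R^d_+ .
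$$
If $|x|<r$, all $\mu$ in this sum are integer, so the sums for $x$ and for $\lfloor x\rfloor$ run over the same $\mu$. Induction on the integer $|\lfloor x\rfloor|$ gives
\begin{equation}\label{floor}
\chi(x)=\chi(\lfloor x\rfloor)\qquad\text{whenever } |x|<r .
\end{equation}

It remains to show that $r=\infty$. Otherwise take $\lambda\in\Lambda$ with $|\lambda|=r$ and with a coordinate $\lambda_i$ whose fractional part $\theta$ is nonzero. Write
$$
\lambda-\theta e_i=x+\mu,\qquad x\in T,\ \mu\in\Lambda .
$$
Since $|\mu|<r$, the vector $\mu$ is integer. If $\mu\ne0$, then $|\lambda-\mu|<r$ and $\lfloor\lambda-\mu\rfloor=\lfloor x\rfloor$, so $\lambda-\mu\in T$ by \eqref{floor}. Then $(\lambda-\mu)+\mu=0+\lambda$ are two representations of one point in $T\oplus\Lambda$. If $\mu=0$, two such representations are $x+e_i=(1-\theta)e_i+\lambda$. Both cases are impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thmain}}

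Let $G$ be any polyhedral attractor, and take the coordinates given by Lemmas \ref{unfold} and \ref{corner}. We make the pieces half-open. Fix a vector $w$ with positive coordinates which is parallel to no facet of the polytopes forming $G$. For each $x$, the points $x+\varepsilon w$ with small $\varepsilon>0$ lie either all in $\intr G$ or all outside $G$. Let $T$ be the set of points $x$ of the first kind, so that $\intr G\subset T\subset G$. For $x\in\R^d_+$ these points $x+\varepsilon w$ lie in the interior of exactly one piece $G+\lambda$. Hence $T\oplus\Lambda=\R^d_+$. Applying Lemma \ref{grid} and taking the closure of $T$, we get
\begin{equation}\label{form}
G=Y+[0,1]^d,\qquad Y,\Lambda\subset\Z^d_+,\qquad Y\oplus\Lambda=\Z^d_+,\qquad e_1,\dots,e_d\in\Lambda .
\end{equation}
Since $G$ and $G+e_i$ do not overlap, no two of the cubes $y+[0,1]^d$ have a common facet. So their interiors are the connected components of $\intr G$. If $\intr G$ is connected, then $G$ is a single cube.

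It remains to check that a convex attractor $G$ is a polytope. For large $n$ the set $M^nG$ contains a ball of radius greater than $\diam G$. A piece $G'$ covering its centre lies in $\intr M^nG$. Separate $G'$ from each of the other pieces by a hyperplane, and let $P\supset G'$ be the intersection of the finitely many resulting closed half-spaces. Then $\intr P$ meets no other piece, so
$$
\intr P\cap\intr M^nG=(\intr P)\cap G' .
$$
This nonempty set is both open and closed in the connected set $\intr P$. Hence $\intr P\subset G'$, and $G'=P$ is a polytope. \qed

\section{The classification of integer attractors on the line}
\label{line}

In \cite{Zai} an attractor in $\Z$ is a set whose shifts tile a segment of integers. These sets were described by Long \cite{Long}, following de Bruijn \cite{Bruijn}, and again in \cite[Theorem 8]{Zai}. We follow de Bruijn's scheme of removing one radix at a time. Its only nontrivial step is supplied by Lemma \ref{grid}.

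\begin{theorem}\label{thline}
Sets $Y,L\subset\Z_+$ satisfy $Y\oplus L=[N]$ if and only if there is a factorization $N=m_1\cdots m_n$ into integers $m_k\ge2$ such that $Y$ is the sum of some of the progressions
$$
[m_1],\quad m_1[m_2],\quad \dots,\quad m_1\cdots m_{n-1}[m_n],
$$
and $L$ is the sum of the others. An empty sum is $\{0\}$.
\end{theorem}

\begin{proof}
Sufficiency is the existence and uniqueness of mixed radix expansions. We prove necessity by induction on $N$, the case $N=1$ being trivial. For $N>1$ the number $1$ lies in exactly one of the two sets, say in $L$. Put $\Lambda=Y+N\Z_+$ and let $m\ge2$ be the least positive element of $\Lambda$. We have $(L+[0,1))\oplus\Lambda=\R_+$. Lemma \ref{grid}, with $m$ as the unit of length, gives
$$
Y=mY',\qquad N=mN',\qquad L=[m]\oplus mL'
$$
for some $Y',L'\subset\Z_+$ and an integer $N'$. Keeping only the multiples of $m$ in $Y\oplus L=[N]$, we obtain $Y'\oplus L'=[N']$. Put $m_1=m$ and apply the induction hypothesis.
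\end{proof}

All the progressions except the first consist of multiples of $m_1$. So $Y$ contains two consecutive integers exactly when $[m_1]$ is one of its summands.

\section{The classification of all polyhedral attractors}
\label{general}

The next statement is \cite[Theorem 1]{PZ}. For $d=1$ it is the description of finite unions of segments in \cite{Zai}. As in \cite{PZ}, we reduce it to a tiling of a box. The last step is a case of Nathanson's theorem \cite{Nath}, which we verify by the standard method of generating polynomials.

\begin{theorem}\label{thgeneral}
A polyhedral set is an attractor if and only if it is affinely equivalent to $(Y_1\times\dots\times Y_d)+[0,1]^d$, where each $Y_i$ is a sum of progressions as in Theorem \ref{thline}.
\end{theorem}

\begin{proof}
Let $G$ be a polyhedral attractor. We first show that the closed cubes in \eqref{form} are disjoint. A representation \eqref{form} exists at every vertex of $\co G$. Its basis vectors are the edges of a component of $\intr G$, so they do not depend on the vertex, up to order and signs. Every choice of signs occurs: take a generic linear functional with the prescribed signs on $e_1,\dots,e_d$, and the vertex where it is minimal. Thus we may reverse any of the axes and, after moving the origin, still have \eqref{form}. The set $Y-Y$ of vectors joining the centres of the cubes remains the same.

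If two cubes touch, then $Y-Y$ contains a nonzero vector $u$ with coordinates $0,\pm1$. Choose it with the least number $k$ of nonzero coordinates. After renumbering and reversing axes, $u=e_1-b$, where $b=e_2+\dots+e_k$ (and $b=0$ if $k=1$). Write $b=y+\lambda$ with $y\in Y$, $\lambda\in\Lambda$. The vector $y\in Y\subset Y-Y$ has coordinates $0,1$, and fewer than $k$ of them are nonzero. Hence $y=0$ and $b\in\Lambda$. So $u$ lies in both $Y-Y$ and $\Lambda-\Lambda$, although the sum $Y\oplus\Lambda$ is direct. This contradiction shows that the cubes are disjoint.

Now take $M$ as in Lemma \ref{unfold}. It maps $\R^d_+$ onto itself, so $B=M^n[0,1]^d$ is a box $\prod_i[0,N_i]$. For large $n$ the distances between the images of the cubes under $M^n$ exceed $\diam G$. Then every piece of the tiling $G+S_n$ that meets $B$ lies in $B$. Since $S_n\subset\Lambda\subset\Z^d_+$, the $N_i$ are integers and
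$$
Y\oplus L=[N_1]\times\dots\times[N_d]
$$
for some $L\subset S_n$. Equivalently,
$$
\Bigl(\sum_{y\in Y}z^y\Bigr)\Bigl(\sum_{l\in L}z^l\Bigr)=\prod_{i=1}^d\bigl(1+z_i+\dots+z_i^{N_i-1}\bigr).
$$
By unique factorization in $\R[z_1,\dots,z_d]$, each factor on the left is a product of polynomials in one variable. Hence $Y=\prod_iY_i$ and $L=\prod_iL_i$. Restriction to the $i$-th axis gives $Y_i\oplus L_i=[N_i]$, and Theorem \ref{thline} applies.

Conversely, let $Y_i\oplus L_i=[N_i]$. We may assume $N_i\ge2$, because $\{0\}\oplus[2]=[2]$. Put $Y=\prod_iY_i$, $L=\prod_iL_i$, $G=Y+[0,1]^d$ and $M=\mathrm{diag}(N_1,\dots,N_d)$. Then $G+L$ is a tiling of $M[0,1]^d$, so $G+(L+MY)$ is a tiling of $MG$.
\end{proof}

\section{The matrices and shifts of box-attractors}
\label{box}

For completeness we recover \cite[Theorems 1 and 2]{Zai}. The argument here is a condensed form of the original one. A \emph{box-attractor} is an attractor that is a parallelepiped. The \emph{tensor product} of attractors $G_1,G_2$ is $G_1\times G_2$, with the block-diagonal matrix and the shifts $S_1\times S_2$. An attractor is \emph{irreducible} if it is not such a product in any basis.

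\begin{theorem}
Let $G$ be a box-attractor with edge vectors $e_1,\dots,e_d$. There are a permutation $\sigma$ and positive integers $p_j$ such that
\begin{equation}\label{monomial}
Me_j=\pm p_je_{\sigma(j)},\qquad S \text{ is a shift of } \sum\nolimits_j[p_j]\,e_{\sigma(j)} .
\end{equation}
In this basis $G$ is a tensor product of irreducible box-attractors, one for each cycle of $\sigma$. If $M$ and $S$ are integer, so are the vectors $e_j$. If $G$ is a tile, so are the factors. Conversely, an expanding matrix that has the form \eqref{monomial} in a basis of integer vectors generates a box-attractor with these edges and with integer shifts.
\end{theorem}

\begin{proof}
Moving the origin only shifts $S$, so we may take $G=[0,1]^d$. Each facet of $MG$ is covered by facets of unit cubes. Hence $MG$ is a box with edges along the axes. On a generic line parallel to an axis, the cubes divide the chord of this box into unit segments. So the box has integer sides and the cubes form the standard grid, which is \eqref{monomial}. The same grid proves the converse.

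The cycles of $\sigma$ split $G$, $M$ and $S$ into a tensor product. In any tensor product each edge of $G$ is parallel to one of the factors, and $\sigma$ preserves this grouping. Therefore a single cycle is irreducible.

Let $M$ and $S$ be integer in the original coordinates. If $p_j>1$, then $e_{\sigma(j)}\in S-S$ is integer. If $p_j=1$, then $e_{\sigma(j)}=\pm Me_j$. Since $M$ is expanding, every cycle contains some $j$ with $p_j>1$, so all the edges are integer. If $G$ has measure one, they form a basis of $\Z^d$. In this basis each factor has measure one, and by \eqref{monomial} its shifts are a complete set of residues for its integer matrix.
\end{proof}

Ordering the basis vectors along a cycle and reversing some of them leaves at most one minus sign in that cycle. This gives the cyclic matrix of \cite[Theorem 2]{Zai}.

\section{Concluding remarks}

Theorem \ref{thmain} uses only one vertex of $\co G$, whereas Theorem \ref{thgeneral} uses all of them. A tiling of a single orthant does not force a product structure, as is known from \cite{Niven}. For example, $Y=\{(0,0),(1,1)\}$ satisfies \eqref{form} with $\Lambda=\{x\in\Z^2_+ : \min(x_1,x_2)\text{ is even}\}$. By Theorem \ref{thgeneral}, the corresponding union of two squares is not an attractor.

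\end{document}
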